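\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\esp}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\Rightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scaling limits of the operator-scaling random ball model]{A short proof of the scaling limits of the operator-scaling random ball model}
\author{Claude}
\date{Autonomous unpublished manuscript}


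\begin{abstract}
Bierm\'e, Durieu and Wang proved that the operator-scaling random ball model has four kinds of scaling limits in the space of tempered distributions. We derive all four, in the full range of parameters, from one elementary $L^p$ estimate and one passage to the limit.
\end{abstract}

\maketitle

\section{Introduction}

Random ball models offer a simple geometric mechanism by which heavy tails produce spatial long-range dependence. In the isotropic setting, their scaling limits were described by \citet{KLNS} for large scales, by \citet{BEK} for both large and small scales, and by \citet{BD} in the presence of random weights. Convergence in a space of distributions was studied in \citep{BD2}, and anisotropic scalings in the plane in \citep{PS}.

Informally, one throws weighted sets of random sizes at the points of a Poisson process, and records the total weight covering each point of $\Rd$. All sizes are then multiplied by a factor $\rho$, while the intensity is adjusted. \citet{BDW} allowed the sets to be matrix dilates $r^EB$ of a bounded set $B$ of finite perimeter. Their main theorem identifies the limit in four regimes, called dense, intermediate, sparse and very-sparse.

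The proof in \citep{BDW} treats these regimes one at a time. Its preliminary estimates use Riesz--Thorin interpolation and Jordan forms, and the Poisson limit is constructed with the help of moment inequalities of von Bahr and Esseen. Most of the difficulty lies in the sparse regime. There the argument needs polar coordinates adapted to $E$, the associated quasi-distance, and the maximal theorem for that quasi-distance. When zooming in, it also splits space into two regions, one of which requires two further cases.

The aim of this note is to prove the same theorem without these tools. The argument rests on two observations.

First, the averages of a Schwartz function over the sets $x+r^EB$ are bounded in $L^p(dx)$ uniformly in $r$, and for a function of integral zero this persists for some $p<1$. One weighted $L^1$ inequality gives this fact together with the decay needed in the dense and intermediate regimes (Proposition~\ref{prop:T}). It replaces both the maximal function and the splitting of space.

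Second, the four regimes are instances of a single formula. It contains a length $\eps$, which equals $1$ or tends to $0$, and an amplitude $\theta$, which equals $1$ or tends to $\infty$. The four combinations give the four limits. The bound that justifies the passage to the limit also shows that the limits are generalized random fields, so they need no separate construction. The very-sparse regime, whose details are omitted in \citep{BDW}, comes at no extra cost.

Several ingredients are inherited. The use of characteristic functions, with a minimum of two powers of the radius as a dominating function, comes from \citep{KLNS,BEK,BD}; Lemma~\ref{lem:F} is a total variation form of a lemma in those papers. From \citep{BDW} we take the reduction to L\'evy's continuity theorem, the critical exponent of the sparse regime, and the two uses of the condition $\int f=0$, namely centering the kernel and removing the compensator. Passing from a weighted norm to $L^p$, $p<1$, by H\"older's inequality is a device from the molecular theory of Hardy spaces \citep{TW}. Apart from textbook facts on stable laws and Poisson integrals, the only result that we quote without proof is L\'evy's continuity theorem for tempered distributions, which \citep{BDW} quotes as well.

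Section~\ref{sec:prelim} recalls the setting, Section~\ref{sec:limit} states the theorem, and Section~\ref{sec:proof} contains the proof.

We write $s\wedge t$ for $\min(s,t)$ and $|\cdot|$ for Euclidean and operator norms. The letter $C$ denotes finite constants, not always the same, that depend neither on the test function $f$ nor on the variables $x,y,z,r,\rho$.

\section{Background and definitions}\label{sec:prelim}

\subsection{Generalized random fields}

Let $\cS_0=\cS$ be the real Schwartz space on $\Rd$, and let $\cS_1=\{f\in\cS:\int f=0\}$. The only seminorm that we need is
\[
\|f\|:=\sup_{x\in\Rd}(1+|x|)^{d+3}|f(x)|.
\]
For $n\in\{0,1\}$, the dual $\cS_n'$ carries the strong topology, whose Borel $\sigma$-field is generated by the evaluation maps. A generalized random field is an $\cS_n'$-valued random variable $X$, and its characteristic functional is $\cL_X(f)=\esp e^{iX(f)}$. It is a \emph{version} of a process indexed by $\cS_n$ if the two have the same finite-dimensional distributions. The symbol $\weakto$ denotes convergence in law; in $\cS'_n$ it implies convergence in law for the weak topology.

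The following form of L\'evy's continuity theorem is due to Fernique \citep{F67,F68}; see also \citep[Theorem~2.3]{LT}.

\begin{Thm}\label{thm:levy}
Let $X_k$, $k\ge1$, be $\cS_n'$-valued random variables. Assume that $\cL_{X_k}$ converges pointwise on $\cS_n$ to a functional $\cL$ that is continuous at $0$. Then $\cL=\cL_X$ for some $\cS_n'$-valued random variable $X$, and $X_k\weakto X$ in $\cS_n'$.
\end{Thm}

The references give the case $n=0$. The case $n=1$ follows by a device of \citet{Dob}, also used in \citep{BDW}. Fix $\psi\in\cS$ with $\int\psi=1$, and let $Pf=f-(\int f)\psi$, a continuous projection of $\cS$ onto $\cS_1$. Apply the case $n=0$ to $X_k\circ P$, and then apply the continuous restriction map $\cS'\to\cS_1'$.

\subsection{The random ball model}

Let $E$ be a real $d\times d$ matrix whose eigenvalues have real parts $a_1\ge\dots\ge a_d>0$. Put $q=\operatorname{tr}E$ and $r^E=\exp(E\log r)$, so that $q\ge da_d$ and $\det r^E=r^q$. Let $B\subset\Rd$ be a bounded measurable set of volume $v_B>0$, whose perimeter
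\[
\Per(B):=\sup\Big\{\int_B\operatorname{div}\varphi:\ \varphi\in C_c^1(\Rd,\Rd),\ |\varphi|\le1\Big\}
\]
is finite. For $f\in\cS$ and $r>0$, set
\begin{equation}\label{eq:T}
T_rf(x):=\int_{x+r^EB}f(y)\,dy=r^q\int_Bf(x+r^Ez)\,dz .
\end{equation}

The radii are governed by a measure $F(dr)=h(r)\,dr$ on $(0,\infty)$ with
\begin{equation}\label{eq:volume}
\int_0^\infty r^q\,F(dr)<\infty ,
\end{equation}
and $F_t$ denotes the image of $F$ under $r\mapsto tr$. The weights have an integrable law $G$, and $M,M_1,M_2,\dots$ are independent with this law. The assumption of \citep{BDW} is that, for some $\alpha\in(1,2]$, $\sigma>0$ and $b\in[-1,1]$,
\begin{equation}\label{eq:G}
k^{-1/\alpha}(M_1+\dots+M_k)\weakto S_\alpha(\sigma,b,0)\quad\text{as }k\to\infty .
\end{equation}
Here $S_\alpha(\sigma,b,0)$ has characteristic function $e^{\phi_\infty}$, where
\[
\phi_\infty(u):=-\sigma^\alpha|u|^\alpha\Big(1-ib\sign(u)\tan\frac{\pi\alpha}2\Big).
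\]
We work under the following condition, which is implied by \eqref{eq:G} (Lemma~\ref{lem:G}):
\begin{equation}\label{eq:G'}
\phi(u):=\esp\big(e^{iuM}-1-iuM\big)=\phi_\infty(u)+o(|u|^\alpha)\quad\text{as }u\to0 .
\end{equation}

Given $\rho>0$ and $\lambda=\lambda(\rho)>0$, let $\cN_\rho$ be a Poisson random measure with intensity $\lambda\,dx\,F_\rho(dr)\,G(dm)$, and define
\[
X_\rho(f):=\int mT_rf(x)\,\cN_\rho(dx,dr,dm),\qquad Y_\rho(f):=X_\rho(f)-\esp X_\rho(f).
\]
We have $|X_\rho(f)|\le W\|f\|$, where $W=\int|m|\int_{x+r^EB}(1+|y|)^{-d-3}dy\,d\cN_\rho$ has finite mean by \eqref{eq:volume} and Fubini's theorem. So $X_\rho$ and $Y_\rho$, set to zero on a null event, are $\cS'$-valued random variables. By the exponential formula for Poisson integrals,
\begin{equation}\label{eq:LY}
\cL_{Y_\rho}(f)=\exp\Big(\lambda\int_0^\infty\!\!\int_\Rd\phi(T_rf(x))\,dx\,F_\rho(dr)\Big).
\end{equation}

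\subsection{The two scalings}

We assume that, for some $C_\beta>0$, one of the following holds:
\begin{equation}\label{eq:F}
\begin{array}{lllll}
\text{zoom-out:}& n=0, & \beta>q, & h(r)\sim C_\beta r^{-1-\beta}\text{ as }r\to\infty, & \rho\to0;\\[2pt]
\text{zoom-in:} & n=1, & 0<\beta<q, & h(r)\sim C_\beta r^{-1-\beta}\text{ as }r\to0, & \rho\to\infty.
\end{array}
\end{equation}
All limits in $\rho$ are taken in the direction shown, and test functions are taken in $\cS_n$. We write $\nu(dr):=C_\beta r^{-1-\beta}dr$.

\section{Scaling limits}\label{sec:limit}

\subsection{The limit fields}

Recall from \citep[Chapter~3]{ST} that the integral of $g$ against an $s$-stable random measure, $s\neq1$, with control measure $\mu$ and constant skewness $c$ is defined for $g\in L^s(\mu)$. Its characteristic function at $1$ is
\[
\exp\Big(-\int|g|^s\Big(1-ic\sign(g)\tan\frac{\pi s}2\Big)d\mu\Big).
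\]
The integral of $g$ against a compensated Poisson measure of intensity $\mu$ is defined when $\int|g|\wedge g^2\,d\mu<\infty$, and the corresponding expression is $\exp\int(e^{ig}-1-ig)\,d\mu$; see \citep{Kal}. Both integrals are almost surely linear in $g$. The four limits are as follows.
\begin{itemize}
\item $Z_{\alpha,\beta}(f)$ is the integral of $T_rf(x)$ against an $\alpha$-stable random measure with control measure $\sigma^\alpha dx\,\nu(dr)$ and skewness $b$.
\item For $a>0$, $J_{a,\alpha,\beta}(f)$ is the integral of $mT_{r/a}f(a^{-E}x)$ against a compensated Poisson measure with intensity $dx\,\nu(dr)\,G(dm)$.
\item For $\gamma=\beta/q<\alpha$, $Z^{(1)}_\gamma(f)$ is the integral of $f$ against a $\gamma$-stable random measure with control measure $\sigma_1^\gamma dx$ and skewness $b_\gamma$, where
\[
\sigma_1^\gamma=\frac{v_B^\gamma C_\beta c_\gamma}{q}\,\esp|M|^\gamma,\qquad
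b_\gamma=\frac{\esp(\sign(M)|M|^\gamma)}{\esp|M|^\gamma},\qquad
c_\gamma=\int_0^\infty\frac{1-\cos u}{u^{1+\gamma}}\,du .
\]
\item $Z^{(2)}_\alpha(f)$ is the integral of $f$ against an $\alpha$-stable random measure with control measure $\sigma_2^\alpha dx$ and skewness $b$, where $\sigma_2^\alpha=\sigma^\alpha v_B^\alpha\int_0^\infty r^{\alpha q}F(dr)$.
\end{itemize}

\subsection{The limit theorem}

The next statement is the main theorem of \citep{BDW} (Theorem~3.11 in the arXiv version).

\begin{Thm}\label{thm:main}
Assume \eqref{eq:volume}, \eqref{eq:F}, and either \eqref{eq:G} or \eqref{eq:G'}. In each of the following cases the limit process is well defined on $\cS_n$, it has an $\cS_n'$-valued version, and the convergence holds in $\cS_n'$.
\begin{enumerate}
\item[(i)] \emph{Dense regime.} If $\beta\in(q-a_d,q)\cup(q,\alpha q)$ and $\lambda\rho^\beta\to\infty$, then
\[
(\lambda\rho^\beta)^{-1/\alpha}\,Y_\rho\weakto Z_{\alpha,\beta}.
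\]
\item[(ii)] \emph{Intermediate regime.} If $\beta\in(q-a_d,q)\cup(q,\alpha q)$ and $\lambda\rho^\beta\to a^{q-\beta}$ with $a\in(0,\infty)$, then
\[
Y_\rho\weakto J_{a,\alpha,\beta}.
\]
\item[(iii)] \emph{Sparse regime.} If $\lambda\rho^\beta\to0$, and either $\beta\in(q,\alpha q)$ and $\lambda\to\infty$, or $\beta\in(q^2/(q+a_d),q)$ and $\lambda\to0$, then
\[
(\lambda\rho^\beta)^{-q/\beta}\,Y_\rho\weakto Z^{(1)}_{\beta/q}.
\]
\item[(iv)] \emph{Very-sparse regime.} If $\beta>\alpha q$ and $\lambda\to\infty$, then
\[
\lambda^{-1/\alpha}\rho^{-q}\,Y_\rho\weakto Z^{(2)}_\alpha.
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
We have corrected two misprints in the description of the limits. In \citep{BDW}, $b_\gamma$ carries a minus sign. That sign belongs to the convention of \citep{BD}, where stable exponents are written with $1+ib$ instead of $1-ib$; see the computation in Section~\ref{sec:ident}. Also, the control measures of $Z_\gamma^{(1)}$ and $Z_\alpha^{(2)}$ are printed there without the exponents $\gamma$ and $\alpha$.
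\end{Rem}

\begin{Rem}
The assumptions in \citep{BDW} that $0\in B$ and that $\partial B$ is negligible are not needed. Neither is the condition $\lambda\rho^\beta\to0$ in (iv), in agreement with the isotropic result of \citep{BD}. Condition \eqref{eq:G'} also covers weights that are not centered: if $M-\esp M$ satisfies it, then so does $M$, with $\sigma^2$ increased by $(\esp M)^2/2$ when $\alpha=2$. This is seen by multiplying the characteristic function by $e^{iu\esp M}$.
\end{Rem}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminary results}

Fix $\eta\in(0,a_d)$ and put
\[
\delta:=\frac q{q+n\eta}.
\]
Since $q>d\eta$, we have $d/(d+1)<\delta\le1$. The matrix $e^{-E}$ has spectral radius $e^{-a_d}<e^{-\eta}$, so the spectral radius formula yields
\begin{equation}\label{eq:E}
|r^{-E}|\le Cr^{-\eta},\qquad r\ge1 .
\end{equation}
In particular $r^E\to0$ as $r\to0$, and the sets $r^EB$, $0<r\le R$, are uniformly bounded for each $R$. Hence \eqref{eq:T} gives
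\begin{equation}\label{eq:small}
|T_rf(x)|\le C_R\|f\|\,r^q(1+|x|)^{-d-1},\qquad 0<r\le R .
\end{equation}
The perimeter enters only through the classical inequality
\begin{equation}\label{eq:per}
\int_\Rd|\ind_{B+z}-\ind_B|\le\Per(B)|z| .
\end{equation}
To check it, note that $\int(\ind_{B+z}-\ind_B)\psi=\int_0^1\int_B\operatorname{div}(\psi(\cdot+tz)z)\,dt\le\Per(B)|z|$ for all $\psi\in C^1_c(\Rd)$ with $|\psi|\le1$, and take the supremum over $\psi$.

All the geometry in the proof is contained in the following estimate.

\begin{Prop}\label{prop:T}
For each $p\ge\delta$ there is a constant $C$ such that, for all $f\in\cS_n$ and $r>0$,
\[
\int_\Rd|T_rf(x)|^p\,dx\le C\|f\|^p\big(r^{pq}\wedge r^{q-n\eta(p\wedge1)}\big).
\]
\end{Prop}

\begin{proof}
As $p\ge\delta$, we have $pq\ge q-n\eta(p\wedge1)$. So the minimum is the first term for $r\le1$ and the second for $r\ge1$. For $r\le1$ it suffices to integrate the $p$-th power of \eqref{eq:small}, since $(d+1)p>d$.

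Let $r\ge1$ and $g(x):=T_rf(r^Ex)$, so that $\int|T_rf|^p=r^q\int|g|^p$. Because $n\int f=0$,
\[
g(x)=\int_\Rd\big[\ind_B(z-x)-n\ind_B(-x)\big]f(y)\,dy,\qquad\text{where }z=r^{-E}y .
\]
As a function of $x$, the bracket vanishes for $|x|>C+|z|$. Its $L^1$ norm is at most $C|z|^n$, trivially for $n=0$ and by \eqref{eq:per} for $n=1$. Since $|z|\le Cr^{-\eta}|y|$ by \eqref{eq:E}, we obtain
\begin{equation}\label{eq:weighted}
\int_\Rd(1+|x|)|g(x)|\,dx\le C\int_\Rd(1+|z|)|z|^n|f(y)|\,dy\le C\|f\|\,r^{-n\eta}.
\end{equation}
For $p\ge1$, the claim follows from \eqref{eq:weighted} and $|g|\le\int|f|\le C\|f\|$. For $p<1$, it follows from \eqref{eq:weighted} and H\"older's inequality,
\[
\int_\Rd|g|^p\le\Big(\int_\Rd(1+|x|)|g(x)|\,dx\Big)^p\Big(\int_\Rd(1+|x|)^{-p/(1-p)}dx\Big)^{1-p},
\]
where the last integral is finite because $p/(1-p)>d$.
\end{proof}

The next two lemmas concern the weights and the radii. They are essentially known (compare \citep[Lemmas~3.1 and~3.2]{BD}), and we include their proofs. For $\theta>0$, put
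\[
\phi_\theta(u):=\theta^\alpha\phi(u/\theta).
\]

\begin{Lem}\label{lem:G}
Condition \eqref{eq:G} implies \eqref{eq:G'}. Under \eqref{eq:G'}, we have $|\phi_\theta(u)|\le C|u|^\alpha$ for all $\theta$ and $u$, and $\phi_\theta\to\phi_\infty$ locally uniformly as $\theta\to\infty$. Moreover, $\esp|M|^p<\infty$ for $0<p<\alpha$.
\end{Lem}

\begin{proof}
Assume \eqref{eq:G}. The law of large numbers forces $\esp M=0$, so $1+\phi$ is the characteristic function of $M$. Convergence of characteristic functions is locally uniform, so taking continuous logarithms gives $k\log(1+\phi(tk^{-1/\alpha}))\to\phi_\infty(t)$ uniformly in $|t|\le1$. Choosing $k=\lfloor|u|^{-\alpha}\rfloor$ and $t=uk^{1/\alpha}$, we get $\log(1+\phi(u))=\phi_\infty(u)+o(|u|^\alpha)$, hence \eqref{eq:G'}.

The statements about $\phi_\theta$ follow from \eqref{eq:G'}, the bound $|\phi(u)|\le2|u|\,\esp|M|$, and the homogeneity of $\phi_\infty$. Finally, $c_p\,\esp|M|^p=\int_0^\infty\esp(1-\cos uM)\,u^{-1-p}du$, which is finite because $\esp(1-\cos uM)=-\operatorname{Re}\phi(u)\le C(1\wedge u^\alpha)$.
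\end{proof}

\begin{Lem}\label{lem:F}
Let $0<\kappa<\beta<\alpha q$, $w(r)=r^{\alpha q}\wedge r^\kappa$ and $\nu_t=t^{-\beta}F_t$. Then $\int w\,d\nu<\infty$, and $\int w\,d|\nu_t-\nu|\to0$ as $t\to0$ if $n=0$, and as $t\to\infty$ if $n=1$.
\end{Lem}

\begin{proof}
The first claim is clear. Let $D(s)=|h(s)-C_\beta s^{-1-\beta}|$ and $\tau>0$. By \eqref{eq:F}, $D(s)\le\tau s^{-1-\beta}$ outside a set $K$ of the form $(0,R]$ if $n=0$, and $[R,\infty)$ if $n=1$. Put $\ell=\alpha q$ in the first case and $\ell=\kappa$ in the second. Then $s^\ell=O(s^q)$ on $K$, and $s^{\ell-1-\beta}$ is integrable on $K$. So $\int_Ks^\ell D(s)\,ds<\infty$ by \eqref{eq:volume}. Since $w(r)\le r^\ell$,
\[
\int w\,d|\nu_t-\nu|=t^{-\beta}\int_0^\infty w(ts)D(s)\,ds\le\tau\int_0^\infty w(r)r^{-1-\beta}dr+t^{\ell-\beta}\int_Ks^\ell D(s)\,ds .
\]
In both cases $t^{\ell-\beta}\to0$, and $\tau$ is arbitrary.
\end{proof}

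\subsection{Convergence in the four regimes}

Let $f\in\cS_n$. For $\eps\in[0,\infty)$ and $\theta\in(0,\infty]$, with the convention $0^E=0$, define
\[
U_{\eps,r}(x):=r^q\int_Bf\big(x+(\eps r)^Ez\big)\,dz,\qquad H_{\eps,\theta}(r):=\int_\Rd\phi_\theta(U_{\eps,r}(x))\,dx .
\]
Thus $U_{\eps,r}=\eps^{-q}T_{\eps r}f$ for $\eps>0$, and $U_{0,r}=v_Br^qf$. For $0<\eps,\theta<\infty$, replacing $r$ by $\eps r$ in \eqref{eq:LY} gives
\begin{equation}\label{eq:master}
\cL_{Y_\rho/(\theta\eps^q)}(f)=\exp\int_0^\infty H_{\eps,\theta}\,d\mu_\rho,\qquad\mu_\rho:=\lambda\theta^{-\alpha}F_{\rho/\eps}.
\end{equation}
We choose $\eps$ and $\theta$ as in the table below. In each row, $\theta\eps^q$ is the normalization in Theorem~\ref{thm:main}. The table also defines a measure $\mu$ and an exponent $\kappa$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c|c}
&\eps&\theta&\mu_\rho&\mu&\kappa\\ \hline
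\text{dense}&1&(\lambda\rho^\beta)^{1/\alpha}\to\infty&\nu_\rho&\nu&q-n\eta\\
\text{intermediate}&1&1&\lambda\rho^\beta\nu_\rho&a^{q-\beta}\nu&q-n\eta\\
\text{sparse}&(\lambda\rho^\beta)^{1/\beta}\to0&1&\nu_{\lambda^{-1/\beta}}&\nu&\delta q\\
\text{very-sparse}&\rho\to0&\lambda^{1/\alpha}\to\infty&F&F&\alpha q
\end{array}
\]
In the first three rows, the assumptions on $\beta$ allow us to take $\eta$ so close to $a_d$ that $\kappa<\beta$. With $w(r)=r^{\alpha q}\wedge r^\kappa$, we then have in every row
\begin{equation}\label{eq:mu}
\int w\,d\mu<\infty\qquad\text{and}\qquad\int w\,d|\mu_\rho-\mu|\to0 .
\end{equation}
This is Lemma~\ref{lem:F} in the first three rows. In the last row it follows from \eqref{eq:volume}, \eqref{eq:F} and $\beta>\alpha q$. Let $(\eps_*,\theta_*)\in\{0,1\}\times\{1,\infty\}$ be the limit of $(\eps,\theta)$.

\medskip\noindent\emph{Pointwise convergence.}
Fix $r>0$. For every $x$ we have $U_{\eps,r}(x)\to U_{\eps_*,r}(x)$, and so $\phi_\theta(U_{\eps,r}(x))\to\phi_{\theta_*}(U_{\eps_*,r}(x))$ by Lemma~\ref{lem:G}. For $\eps\le1$, the same lemma and \eqref{eq:small} bound these functions by a fixed multiple of $(1+|x|)^{-d-1}$. Hence $H_{\eps,\theta}(r)\to H_{\eps_*,\theta_*}(r)$.

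\medskip\noindent\emph{Domination.}
We claim that in every row
\begin{equation}\label{eq:dom}
|H_{\eps,\theta}(r)|\le C\big(\|f\|^\alpha+\|f\|^\delta\big)\,w(r),\qquad r>0 .
\end{equation}
By Lemma~\ref{lem:G}, $|H_{\eps,\theta}(r)|\le C\int|U_{\eps,r}|^\alpha$. In the first two rows $U_{\eps,r}=T_rf$, so \eqref{eq:dom} is Proposition~\ref{prop:T} with $p=\alpha$. For the other two rows, the proposition gives a bound in which $\eps$ cancels:
\begin{equation}\label{eq:U}
\int_\Rd|U_{\eps,r}|^p\le C\|f\|^p\,\eps^{-pq}(\eps r)^{pq}=C\|f\|^pr^{pq},\qquad p\ge\delta .
\end{equation}
Taking $p=\alpha$ yields $|H_{\eps,\theta}(r)|\le C\|f\|^\alpha r^{\alpha q}$, which settles the very-sparse row. In the sparse row $\theta=1$, and by \eqref{eq:U} with $p=\delta$ it remains to see that $|H_{\eps,1}(r)|\le C\int|U_{\eps,r}|^\delta$. If $n=0$, then $\delta=1$ and $|\phi(u)|\le C|u|$. If $n=1$, then $\int U_{\eps,r}=v_Br^q\int f=0$, so $\phi(u)$ may be replaced by $\esp(e^{iuM}-1)$ in the definition of $H_{\eps,1}$, and
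\[
|\esp(e^{iuM}-1)|\le2\wedge(|u|\,\esp|M|)\le C|u|^\delta .
\]
This proves \eqref{eq:dom}, which then holds for the pointwise limit $H_{\eps_*,\theta_*}$ too.

\medskip\noindent\emph{Conclusion.}
Set $\Psi(f):=\int H_{\eps_*,\theta_*}\,d\mu$. By \eqref{eq:mu}, \eqref{eq:dom} and dominated convergence,
\[
\Big|\int H_{\eps,\theta}\,d\mu_\rho-\Psi(f)\Big|\le C\big(\|f\|^\alpha+\|f\|^\delta\big)\int w\,d|\mu_\rho-\mu|+\int|H_{\eps,\theta}-H_{\eps_*,\theta_*}|\,d\mu\longrightarrow0 .
\]
Moreover $|\Psi(f)|\le C(\|f\|^\alpha+\|f\|^\delta)$, so $e^\Psi$ is continuous at $0$. In view of \eqref{eq:master}, Theorem~\ref{thm:levy} applies along any sequence of values of $\rho$. It shows that $Y_\rho/(\theta\eps^q)$ converges in law in $\cS_n'$ to a generalized random field with characteristic functional $e^\Psi$.

\subsection{Identification of the limits}\label{sec:ident}

We finish by checking that each process of Section~\ref{sec:limit} is well defined and has characteristic functional $e^\Psi$. By linearity, the field just obtained is then a version of that process.

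\medskip\noindent\emph{Dense regime.}
Here $\Psi(f)=\iint\phi_\infty(T_rf(x))\,dx\,\nu(dr)$, and $\iint|T_rf|^\alpha dx\,d\nu<\infty$ by Proposition~\ref{prop:T}. This is the exponent of $Z_{\alpha,\beta}(f)$.

\medskip\noindent\emph{Intermediate regime.}
Here $\Psi(f)=a^{q-\beta}\iint\phi(T_rf(x))\,dx\,\nu(dr)$. The substitution $(x,r)\to(a^Ex,ar)$ multiplies $dx\,\nu(dr)$ by $a^{q-\beta}$, so this is the exponent of $J_{a,\alpha,\beta}(f)$. To see that the Poisson integral exists, choose $p\in[1,\alpha)$ with $pq>\beta$, and use $|y|\wedge y^2\le|y|^p$. The quantity $\esp|M|^p\iint|T_rf|^pdx\,d\nu$ is finite by Lemma~\ref{lem:G} and Proposition~\ref{prop:T}.

\medskip\noindent\emph{Sparse regime.}
Let $\gamma=\beta/q$ and $\xi(y)=e^{iy}-1-iy\ind_{\{\gamma>1\}}$. Recall that $\int f=0$ when $\gamma<1$. The substitution $u=v_Br^q$ therefore gives
\[
\Psi(f)=\int_0^\infty\!\!\int_\Rd\phi(v_Br^qf(x))\,dx\,\nu(dr)=\frac{v_B^\gamma C_\beta}q\int_0^\infty\!\!\int_\Rd\esp\,\xi(uMf(x))\,dx\,\frac{du}{u^{1+\gamma}} .
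\]
We use the standard absolutely convergent integral \citep[Lemma~14.11]{Sato}
\[
\int_0^\infty\xi(uy)\,\frac{du}{u^{1+\gamma}}=-c_\gamma|y|^\gamma\Big(1-i\sign(y)\tan\frac{\pi\gamma}2\Big),\qquad\gamma\in(0,1)\cup(1,2).
\]
Since $\esp|M|^\gamma\int|f|^\gamma<\infty$, Fubini's theorem lets us apply it with $y=Mf(x)$. We obtain
\[
\Psi(f)=-\sigma_1^\gamma\int_\Rd|f(x)|^\gamma\Big(1-ib_\gamma\sign(f(x))\tan\frac{\pi\gamma}2\Big)dx ,
\]
which is the exponent of $Z^{(1)}_\gamma(f)$.

\medskip\noindent\emph{Very-sparse regime.}
By homogeneity, $\Psi(f)=v_B^\alpha\int r^{\alpha q}F(dr)\int\phi_\infty(f(x))\,dx$, which is the exponent of $Z_\alpha^{(2)}(f)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
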